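\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Full}[1]{\mathcal{P}(#1)^0}
\newcommand{\Var}{\mathsf{V}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A Ramsey argument for power semirings]{A Ramsey argument for intervals of power semiring varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

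\begin{document}

\begin{abstract}
Shao and Gao proved that a variety of additively idempotent semirings has infinite axiomatic rank whenever it contains the nonempty power semiring of a finite group with at least three elements and is contained in the variety generated by the full power semirings of finitely many finite groups. We give a short proof of this theorem. The separating identities are explicit and hold by Ramsey's theorem. They fail in quotients of power semirings of finite abelian groups, and these quotients satisfy all short identities of the lower endpoint. The proof uses neither probabilistic estimates nor semilinear sets.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{ai-semiring} is a semilattice $(S,+)$ equipped with an associative multiplication that distributes over $+$ from the left and from the right. No constants are included in the signature. We write $\Var(S_1,\ldots,S_t)$ for the variety generated by $S_1,\ldots,S_t$. A variety has \emph{infinite axiomatic rank} if it cannot be defined by identities in a bounded number of variables. Such a variety is \emph{nonfinitely based}: no finite set of identities defines it.

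The nonempty subsets of a group $G$ form an ai-semiring $\Pow(G)$, the \emph{power semiring} of $G$, under
\[
 X+Y=X\cup Y,\qquad XY=\{xy:x\in X,\ y\in Y\}.
\]
Admitting the empty set as well gives the \emph{full power semiring} $\Full{G}$.

Dolinka~\cite{d} asked for which finite groups $\Full{G}$ is nonfinitely based. Jackson, Ren and Zhao~\cite{jrz} settled the case of groups with a nonabelian nilpotent subgroup, and Gusev and Volkov~\cite{gv} that of nonabelian solvable groups. Gao, Ren, Shao and Yue~\cite{grsy} showed that $\Pow(G)$ is nonfinitely based exactly when $|G|\geq 3$, and left open the question for $\Full{G}$. Shao and Gao answered it by means of the following theorem.

\begin{theorem}[{Shao and Gao~\cite[Theorem~1.1]{sg}}]\label{thm:interval}
Suppose that $H,G_1,\ldots,G_t$ are finite groups, with $|H|\geq 3$ and $t\geq 1$, and that $\calV$ is a variety of ai-semirings with
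\[
 \Var(\Pow(H))\subseteq\calV\subseteq\Var\bigl(\Full{G_1},\ldots,\Full{G_t}\bigr).
\]
Then $\calV$ has infinite axiomatic rank, and so it is nonfinitely based.
\end{theorem}

The proof in~\cite{sg} rests on a cardinality bound for kernel blockers in finite modules, a random choice of a sparse set avoiding their affine copies, and an estimate for the fibres of ordered products. Theorem~\ref{thm:interval} also follows from later work of Wang, Yin and Wang~\cite{wyw} and of Yue and Shao~\cite{ys} on the three-element semiring $S_7$, which embeds in $\Pow(H)$. Their results are more general, since the upper endpoint may be generated by any finite ai-semiring, and we do not recover that generality. Both of their proofs combine the semilinearity of Parikh images with a random construction of set systems having small intersections.

In this paper one explicit family of words takes the place of all these tools. We index the variables by the $k$-element subsets of a large finite set, and to each $mk$-element subset we attach the product of the variables lying inside it. By Ramsey's theorem, every assignment in a group of order dividing $m$ sends one of these words to $1$. On the other hand, any $k$ of the words are part of a basis of the free abelian group of a given exponent, and this prevents a short identity from detecting the first property.

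Several ingredients come from earlier work. Our inequality is a variant of the inequality $z\preceq z\bt_{\mathbb H}$ of~\cite[Corollary~3.5]{grsy}, which is likewise verified by finding a monochromatic hyperedge. We replace $z$ by the product of all the variables, and the hypergraph of large girth by the usual hypergraph of Ramsey's theorem. From~\cite{sg}, where the occurrence construction is traced to an earlier note on the group of order three, we take the passage to an abelian subgroup, the use of a quotient of the power semiring of a free module, and the choice of one element for each occurrence of a variable. Lemma~\ref{lem:rigid} does the work of~\cite[Proposition~3.4]{sg}, and is an analogue for groups of the lemma on private points in~\cite[Lemma~3.1]{wyw}. The congruence we use is Pol\'ak's syntactic congruence~\cite{p}. No result of these papers is assumed in the proof.

Section~\ref{sec:prelim} recalls two classical facts. The words and the separating identities are introduced in Section~\ref{sec:words}. Section~\ref{sec:quotients} constructs the quotients and proves Theorem~\ref{thm:interval}.

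\section{Preliminaries}\label{sec:prelim}

By distributivity we regard every term as a finite nonempty sum of nonempty words, and all deductions are made within the class of ai-semirings. The \emph{inequality} $\bu\preceq\bv$ is the identity $\bv\approx\bv+\bu$; in a power semiring it expresses inclusion. An identity has \emph{size at most $\ell$} if each side is a sum of at most $\ell$ words, each of length at most $\ell$. We put $[N]=\{1,\ldots,N\}$.

\begin{theorem}[Ramsey~\cite{r}]\label{thm:ramsey}
Given positive integers $m$ and $k\leq s$, there is $N\geq s$ with the following property. Whenever the $k$-element subsets of $[N]$ are coloured with at most $m$ colours, some $s$-element subset of $[N]$ has all its $k$-element subsets of the same colour.
\end{theorem}

\begin{lemma}[Birkhoff~\cite{b}]\label{lem:birkhoff}
Let $S$ be a finite ai-semiring and let $r\geq 1$. The identities of $S$ in at most $r$ variables all follow from some finite set of identities of $S$.
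\end{lemma}

\begin{proof}
Terms in $x_1,\ldots,x_r$ induce only finitely many functions on $S$. Fix one representative term for each function. Take the identities that equate each variable, and each sum or product of two representatives, with its representative. They reduce every term to its representative, from the inside out, and so they imply every identity of $S$ in $x_1,\ldots,x_r$.
\end{proof}

\section{Ramsey words and separating identities}\label{sec:words}

Fix positive integers $m$ and $k$, and let $N$ be given by Theorem~\ref{thm:ramsey} with $s=mk$. From now on, $I$ denotes a $k$-element subset of $[N]$ and $J$ an $mk$-element subset. Take a variable $x_I$ for each $I$, order these variables in any fixed way, and put
\[
 \bw_J=\prod_{I\subseteq J}x_I,\qquad
 \bt=\sum_J\bw_J,\qquad
 \bq=\prod_I x_I.
\]
The length of $\bw_J$ is $\binom{mk}{k}=m\binom{mk-1}{k-1}$, a multiple of $m$. Our separating identity is
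\[
 \sigma_{m,k}:\qquad \bq\preceq\bq\bt.
\]

\begin{lemma}\label{lem:upper}
If $G$ is a group of order dividing $m$, then $\Full{G}$ satisfies $\sigma_{m,k}$.
\end{lemma}

\begin{proof}
Assign a set $X_I\subseteq G$ to each $x_I$. If some $X_I$ is empty, then so is the value of $\bq$, and the inequality holds. Otherwise colour each $I$ by an element of $X_I$. By Theorem~\ref{thm:ramsey}, there is a set $J$ such that all $I\subseteq J$ have the same colour $g$. The value of $\bw_J$, and hence that of $\bt$, contains $g^{\binom{mk}{k}}=1$. Therefore the value of $\bq$ is contained in the value of $\bq\bt$.
\end{proof}

Now fix a finite abelian group $A$ with $|A|\geq 3$, written multiplicatively, and let $n$ be its exponent. Let $F$ be the direct product of cyclic groups $\langle e_I\rangle$ of order $n$, one for each $I$. Thus $F$ is a free $\mathbb{Z}/n\mathbb{Z}$-module with basis $\{e_I\}$, and any map from a basis of $F$ to $A$ extends to a homomorphism. Put
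\[
 d_J=\prod_{I\subseteq J}e_I,\qquad
 D=\{d_J: J\subseteq[N],\ |J|=mk\}\subseteq F.
\]
Since $n\geq 2$, we have $1\notin D$.

\begin{lemma}\label{lem:rigid}
Let $C\subseteq D$ with $1\leq|C|\leq k$, and let $v\in F$. If $f(v)\in f(C)$ for every homomorphism $f:F\to A$, then $v\in C$.
\end{lemma}

\begin{proof}
We first extend $C$ to a basis. List its distinct elements as $d_{J_1},\ldots,d_{J_c}$. For each $i$, pick a point of $J_i\setminus J_j$ for every $j\ne i$, and enlarge these fewer than $k$ points to a $k$-element set $I_i\subseteq J_i$. Then $I_i\subseteq J_j$ only for $j=i$. Hence $d_{J_i}$ is the product of $e_{I_i}$ and of basis elements other than $e_{I_1},\ldots,e_{I_c}$. Replacing each $e_{I_i}$ by $d_{J_i}$ therefore gives a basis $B$ of $F$ containing $C$.

Write $v=\prod_{b\in B}b^{v_b}$ with $0\leq v_b<n$, and choose $h\in A$ of order $n$. We apply the hypothesis to three kinds of homomorphisms.

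First send one element $b\in B$ to $h$ and the others to $1$. This gives $h^{v_b}\in\{1,h\}$, and $h^{v_b}=1$ if $b\notin C$. So $v$ is the product of the elements of some subset $C'\subseteq C$.

Next send all of $B$ to $h$. This gives $f(v)=h\ne 1$, so $C'$ is nonempty.

Finally, suppose that $C'$ contains distinct elements $b$ and $b'$. As $|A|\geq 3$, there is $h'\in A\setminus\{1,h^{-1}\}$. Send $b$ to $h$, send $b'$ to $h'$, and send the rest of $B$ to $1$. Then $f(v)=hh'$ lies outside $\{1,h,h'\}\supseteq f(C)$, a contradiction. Thus $|C'|=1$ and $v\in C$.
\end{proof}

\section{Quotient semirings and the main theorem}\label{sec:quotients}

We keep the notation of Section~\ref{sec:words}. For $X\in\Pow(F)$, put
\[
 X^*=\{g\in F:gX\subseteq D\}.
\]
Since $F$ is abelian,
\[
 (X\cup Z)^*=X^*\cap Z^*,\qquad
 (XZ)^*=(ZX)^*=\bigcap_{z\in Z}z^{-1}X^*.
\]
Hence the relation $X^*=Y^*$ is a congruence on $\Pow(F)$. Denote the quotient ai-semiring by $Q$.

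\begin{lemma}\label{lem:fails}
The semiring $Q$ does not satisfy $\sigma_{m,k}$.
\end{lemma}

\begin{proof}
Evaluate each $x_I$ at $\{e_I\}$, and put $a=\prod_I e_I$. In $\Pow(F)$, the terms $\bq\bt$ and $\bq\bt+\bq$ take the values $aD$ and $aD\cup\{a\}$. The element $a^{-1}$ belongs to $(aD)^*$. It does not belong to $(aD\cup\{a\})^*$, because $1\notin D$. So the two values remain distinct in $Q$.
\end{proof}

\begin{lemma}\label{lem:model}
If $k\geq\ell^{\ell+1}$, then $Q$ satisfies every identity of $\Pow(A)$ of size at most $\ell$.
\end{lemma}

\begin{proof}
Let $\bu\approx\bv$ be such an identity, in the variables $x_1,\ldots,x_r$, and let $X=(X_1,\ldots,X_r)$ be a tuple of nonempty subsets of $F$. We must show that $\bu(X)^*=\bv(X)^*$. By symmetry it suffices to prove that $gp\in D$ whenever $g\,\bu(X)\subseteq D$ and $p\in\bv(X)$.

The element $p$ is obtained from one word of $\bv$ by choosing an element of $X_i$ at each occurrence of each variable $x_i$. Let $Y_i\subseteq X_i$ consist of the elements chosen for $x_i$. If $x_i$ does not occur in that word, let $Y_i$ be any one-element subset of $X_i$. Then $1\leq|Y_i|\leq\ell$, and $p\in\bv(Y)$ for $Y=(Y_1,\ldots,Y_r)$. The nonempty set
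\[
 C=g\,\bu(Y)\subseteq g\,\bu(X)\subseteq D
\]
has at most $\ell\cdot\ell^{\ell}\leq k$ elements.

Every homomorphism $f:F\to A$ induces a semiring homomorphism $\Pow(F)\to\Pow(A)$ by taking images. As $\Pow(A)$ satisfies $\bu\approx\bv$, it follows that $f(\bv(Y))=f(\bu(Y))$, and so $f(gp)\in f(C)$. Lemma~\ref{lem:rigid} now gives $gp\in C\subseteq D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
The group $H$ has an abelian subgroup $A$ with $|A|\geq 3$: either some cyclic subgroup will do, or $H$ has exponent two and is itself abelian. Since $\Pow(A)$ is a subsemiring of $\Pow(H)$, it belongs to $\calV$. Put $m=|G_1|\cdots|G_t|$. By Lemma~\ref{lem:upper}, the variety $\calV$ satisfies $\sigma_{m,k}$ for every $k$.

Suppose that $\calV$ is defined by identities in at most $r$ variables. These hold in $\Pow(A)$, so by Lemma~\ref{lem:birkhoff} they follow from a finite set $\Sigma$ of identities of $\Pow(A)$. Let $\ell\geq 1$ bound the sizes of the members of $\Sigma$, and construct $Q$ from $A$, $m$ and $k=\ell^{\ell+1}$. By Lemma~\ref{lem:model}, the semiring $Q$ satisfies $\Sigma$, and hence $Q\in\calV$. By Lemma~\ref{lem:fails}, it does not satisfy $\sigma_{m,k}$. This contradiction shows that $\calV$ has infinite axiomatic rank.
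\end{proof}

The same argument gives an explicit counterpart of the equational upper endpoints of~\cite[Theorem~7.3]{sg}. For an ai-semiring $S$, let $S^0$ be obtained by adjoining an element $0$ that is neutral for addition and absorbing for multiplication.

\begin{corollary}\label{cor:envelope}
For $m\geq 1$, let $\calW_m$ be the variety of ai-semirings defined by the identities $\sigma_{m,k}$, $k\geq 1$. Then $\calW_m$ contains $\Full{G}$ for every group $G$ of order dividing $m$, and $S\in\calW_m$ implies $S^0\in\calW_m$. If $H$ is a finite group with $|H|\geq 3$, then every variety between $\Var(\Pow(H))$ and $\calW_m$ has infinite axiomatic rank.
\end{corollary}

\begin{proof}
The first assertion is Lemma~\ref{lem:upper}. The second holds because assigning $0$ to any variable makes both sides of $\sigma_{m,k}$ equal to $0$. For the third, note that the proof of Theorem~\ref{thm:interval} used the upper endpoint only to ensure that $\calV$ satisfies $\sigma_{m,k}$ for every $k$.
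\end{proof}

\end{document}
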